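\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{One-component regularity criteria for the Navier--Stokes equations without a Type I bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two critical regularity criteria on one velocity component which require no bound on the local Reynolds number. First, a suitable weak solution with $u_3\in L^s_tL^q_x$, $2/s+3/q=1$, $3<q<\infty$, is regular at $(x_0,t_0)$ if the vorticity component $\omega_3$ is $O((t_0-t)^{-1})$, with any constant. Second, if a solution with $u_3\in C([0,T];L^3)$ blows up at time $T$, then its pressure is negligible, in a time-averaged sense, compared with the square of the maximal speed. The unconditional one-component Serrin problem is not settled here.
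\end{abstract}

\maketitle

\section{Introduction}

We study the extent to which one component of the velocity controls a solution of the 3D Navier--Stokes equations
\begin{equation}\label{NSE}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0 .
\end{equation}
A weak solution is regular if its velocity satisfies the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{LPS}
u\in L^s_tL^q_x,\qquad \frac2s+\frac3q=1,
\end{equation}
the case $q=3$ being due to Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}. A long-standing question, going back to the work of Neustupa and Penel \cite{NP}, is whether it suffices to impose \eqref{LPS} on $u_3$.

After a series of results with smaller values of $2/s+3/q$, among them \cite{KZ1,CT,ZP}, Chae and Wolf \cite{CW} covered the range $2/s+3/q<1$. Wang, Wu, and Zhang \cite{WWZ} reached the critical line for $3<q<\infty$, with $L^s_t$ replaced by the smaller Lorentz space $L^{s,1}_t$. Critical criteria in Sobolev and Besov spaces were obtained in \cite{CZ,HLLZ,GXZ}, and a logarithmic lower bound in $\dot H^{1/2}$ in \cite{CGZ}. Z.~Zhang \cite{Z} proved regularity when both $u_3$ and $\omega_3=\partial_1u_2-\partial_2u_1$ belong to Serrin-type classes.

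In the setting of partial regularity \cite{CKN}, Kukavica, Rusin, and Ziane \cite{KRZ} showed that the conditions
\begin{equation}\label{KRZ}
\int_{Q_1}(|u|^3+|p|^{3/2})\,dx\,dt\le M,\qquad \int_{Q_1}|u_3|^3\,dx\,dt\le\epsilon(M)
\end{equation}
imply regularity at the origin; see also \cite{KN}. For $q>3$ this answers the question at Type~I points, where the first quantity, a local Reynolds number, stays bounded under rescaling. It gives no answer at Type~II points. Such points do occur when a smooth force is allowed, by a construction of OpenAI (see \cite{LR}).

The bound $M$ cannot simply be deleted from \eqref{KRZ}. Indeed, if a finite energy suitable weak solution in $\R^3$ is singular at the origin, then so is its Galilean transform $u(x-cte_1,t)+ce_1$, whose third component tends to zero in $L^3(Q_1)$ as $c\to\infty$.

Our aim is to replace the bound on the Reynolds number by one of the conditions
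\begin{equation}\label{side}
\|\omega_3(t)\|_{L^\infty}\le\frac M{T-t}
\qquad\text{or}\qquad
\sup_{t'\le t}\|u(t')\|_{L^\infty}^2\le M\|p(t)\|_{L^\infty},
\end{equation}
where $M$ is arbitrary. Both are invariant under the two-parameter scaling of the Euler equations, so neither is a restriction on the Reynolds number. For instance, both are consistent with the ansatz $u=(T-t)^{\gamma-1}V(x/(T-t)^\gamma)$ for every $\gamma\in(0,1/2]$, while the Type~I bound singles out $\gamma=1/2$. The first is the borderline rate for the Beale--Kato--Majda integral, imposed on one component only.

Under the first condition we prove the local one-component Serrin criterion for all $3<q<\infty$, and for $u_3\in C_tL^3_x$ (Theorem~\ref{T1}). Under the same condition, Leray's rate for $u_3$, with any constant, forces Leray's rate for the whole velocity (Theorem~\ref{T2}). The second condition comes from an estimate whose only hypothesis is on $u_3$. If $u_3\in C([0,T];L^3)$ and $T$ is a singular time, then
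\[
\int_0^t\|p\|_{L^\infty}^{3/2}\,dt'=o\Bigl(\int_0^t\sup_{t''\le t'}\|u(t'')\|_{L^\infty}^3\,dt'\Bigr),\qquad t\to T
\]
(Theorem~\ref{T4}). This excludes, at any rate of collapse, a nearly two-dimensional vortex whose pressure drop is comparable to the square of its maximal speed.

These results fall short of the unconditional criterion, since we do not know how to remove \eqref{side}. They show that the vorticity of a counterexample must exceed the self-similar rate and that, in the class $C_tL^3_x$, a counterexample must be asymptotically pressureless.

Several tools are borrowed. The localization is that of \cite{NP}, and the horizontal div-curl splitting is used as in \cite{CZ}. Rescaling by the maximal speed, and using the mild formulation to remove constant limits, follows \cite{KNSS}. Inviscid rescalings of Type~II singularities were studied by Seregin \cite{Se}; ours is inviscid in the horizontal directions only. The inequality for $\nabla_hu$ in Section~\ref{S5} comes from \cite{KZ2,CT,ZP}. For other criteria involving the pressure, see \cite{SS,CT,KRZ}.

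Section~\ref{S2} contains the statements and the proofs of two corollaries. In Section~\ref{S3} we prove a Liouville theorem for the limit system. The results involving the vorticity are proven in Section~\ref{S4}, and those involving the pressure in Section~\ref{S5}.

\section{The notation and the main results}\label{S2}

We write $x=(y,z)\in\R^2\times\R$, $u_h=(u_1,u_2)$, $\nabla_h=(\partial_1,\partial_2)$, $\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$, and $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. Throughout, $3\le q<\infty$, and $s\in(2,\infty]$ is given by $2/s+3/q=1$.

A suitable weak solution is a distributional solution of \eqref{NSE} with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$ for which
\[
(\partial_t-\Delta)|u|^2+\dv\bigl((|u|^2+2p)u\bigr)+2|\nabla u|^2\le0 .
\]
A point $(x_0,t_0)$ is regular if $u$ is bounded near it. By the $\epsilon$-regularity theory, boundedness in some $Q_\rho(x_0,t_0)$ is enough. Our first result is the following.

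\begin{Theorem}\label{T1}
Let $(u,p)$ be a suitable weak solution near the closure of $Q=Q_r(x_0,t_0)$, and assume that for some $M<\infty$
\begin{equation}\label{vloc}
|\omega_3(x,t)|\le\frac M{t_0-t}\quad\text{a.e. in }Q .
\end{equation}
If $u_3\in L^s_tL^q_x(Q)$ with $3<q<\infty$, or if $u_3\in C([t_0-r^2,t_0];L^3(B_r(x_0)))$, then $(x_0,t_0)$ is a regular point.
\end{Theorem}

A critical bound on $u_3$ which carries no smallness still excludes Type~II behavior.

\begin{Theorem}\label{T2}
Let $(u,p)$ be a suitable weak solution near the closure of $Q$ which satisfies \eqref{vloc}. If $3<q<\infty$ and $\|u_3(t)\|_{L^q(B_r(x_0))}\le M(t_0-t)^{-1/s}$ for a.e.\ $t\in(t_0-r^2,t_0)$, then $(t_0-t)^{1/2}|u|$ is bounded in some $Q_\rho(x_0,t_0)$.
\end{Theorem}

We deduce Theorem~\ref{T1} from a uniform statement in the whole space. By a \emph{strong solution} on $[0,T)$, $T<\infty$, with force $f$ we mean a divergence-free field $u\in C([0,T);H^k)$, where $f\in L^1(0,T;H^k)$ and $k$ is arbitrary, such that
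\begin{equation}\label{Duh}
u(t)=e^{\sigma\Delta}u(t-\sigma)-\int_0^\sigma e^{\sigma'\Delta}\,\PP\bigl(\dv(u\otimes u)-f\bigr)(t-\sigma')\,d\sigma',\qquad 0\le\sigma\le t<T .
\end{equation}
Here $\PP$ is the Leray projector. We say that $u$ blows up at $T$ if it is unbounded. Set
\[
U(t)=\sup_{0\le t'\le t}\|u(t')\|_\infty,\qquad
F=\|u(0)\|_{H^2}+\|f\|_{L^1H^2},\qquad
[g]_q=\sup_I|I|^{1/s-1}\int_I\|g(t)\|_q\,dt,
\]
where $I$ runs over the subintervals of $(0,T)$. The last quantity is scale invariant, and
\begin{equation}\label{emb}
[g]_q\le\|g\|_{L^sL^q},\qquad [g]_q\le2\sup_{t<T}\,(T-t)^{1/s}\|g(t)\|_q .
\end{equation}

\begin{Theorem}\label{T3}
For $3\le q<\infty$ and $M\ge1$ there is $\epsilon=\epsilon(q,M)>0$ such that the following holds. Let $u$ be a strong solution on $[0,T)$, with a force, which satisfies
\begin{equation}\label{hyp}
\sup_{t<T}\,(T-t)\|\omega_3(t)\|_\infty\le M,\qquad [u_3]_q\le M .
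\end{equation}
If $[u_3-w]_q\le\epsilon$ for some $w\in L^\infty(\R^3\times(0,T))$, then $u$ is bounded.
\end{Theorem}

This gives a one-component form of Leray's lower bound \cite{Le}. In the corresponding corollary of \cite{KRZ}, the first alternative is the failure of a Type~I bound for $u_h$.

\begin{Corollary}\label{C1}
For $3\le q<\infty$ and $M\ge1$ there is $\epsilon>0$ such that every strong solution which blows up at $T$ satisfies
\[
\limsup_{t\to T}\,(T-t)\|\omega_3(t)\|_\infty\ge M
\qquad\text{or}\qquad
\limsup_{t\to T}\,(T-t)^{(1-3/q)/2}\|u_3(t)\|_q\ge\epsilon .
\]
\end{Corollary}

\begin{proof}
Suppose that both inequalities fail. After moving the initial time close to $T$, we have $(T-t)\|\omega_3\|_\infty\le M$ and, by \eqref{emb}, $[u_3]_q\le2\epsilon$. For small $\epsilon$, Theorem~\ref{T3} with $w=0$ shows that $u$ is bounded.
\end{proof}

The remaining results make no assumption on the vorticity. In them $f=0$ and $p=\sum_{i,j}R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms.

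\begin{Theorem}\label{T4}
Let $u$ be a strong solution of \eqref{NSE} on $[0,T)$. Assume that $u_3\in C([0,T];L^3)$, or that $u_3\in L^\infty L^3\cap L^sL^q$ for some $3<q<\infty$. If $u$ blows up at $T$, then
\[
\lim_{t\to T}\frac{\int_0^t\|p\|_\infty^{3/2}\,dt'}{\int_0^tU^3\,dt'}=0 .
\]
In particular, $u$ does not blow up if $U(t)^2\le M\|p(t)\|_\infty$ for some $M$ and all $t$ close to $T$.
\end{Theorem}

This theorem also has a uniform version.

\begin{Theorem}\label{T5}
For $M\ge1$ and $\theta>0$ there is $\epsilon=\epsilon(M,\theta)>0$ such that the following holds. If a strong solution of \eqref{NSE} blows up at $T$ and satisfies
\begin{equation}\label{hyp2}
\sup_{t<T}\|u_3(t)\|_3\le M,\qquad \limsup_{t\to T}\frac{\|u_3(t)\|_\infty}{U(t)}<\epsilon,
\end{equation}
then $\int_0^t\|p\|_\infty^{3/2}\,dt'\le\theta\int_0^tU^3\,dt'$ for all $t$ close to $T$.
\end{Theorem}

\begin{Corollary}\label{C2}
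For $M\ge1$ there is $\epsilon>0$ such that every strong solution of \eqref{NSE} which blows up at $T$ satisfies
\[
\limsup_{t\to T}\frac{U(t)^2}{\|p(t)\|_\infty}\ge M
\qquad\text{or}\qquad
\limsup_{t\to T}\|u_3(t)\|_3\ge\epsilon .
\]
\end{Corollary}

\begin{proof}
Suppose that both inequalities fail, with $\epsilon\le1$. Since $U(t)\to\infty$, moving the initial time does not change $U$ near $T$. We may thus assume that $\|u_3\|_3\le\epsilon$ on $[0,T)$. Lemma~\ref{L1} below gives $\int_0^TU^3\,dt=\infty$ and $\limsup\|u_3\|_\infty/U\le C\epsilon^{1/2}$. For small $\epsilon$, Theorem~\ref{T5} with the $L^3$ bound $1$ and $\theta=M^{-3/2}/2$ then contradicts the inequality $\|p\|_\infty\ge U^2/M$, which holds near $T$.
\end{proof}

\section{The limit system}\label{S3}

Our rescaling produces a field $V(y,z,t)\in\R^2$ whose horizontal curl $\Omega=\partial_1V_2-\partial_2V_1$ satisfies
\begin{equation}\label{lim}
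\partial_t\Omega+\dv_y(V\Omega)=\nu\Delta_y\Omega+\partial_z^2\Omega,\qquad \dv_yV=0,
\end{equation}
with $\nu\ge0$. At a Type~II singularity we get $\nu=0$. In contrast with the limit system of \cite{KRZ}, there is then no horizontal smoothing.

\begin{Theorem}\label{TL}
Let $V$ be a bounded distributional solution of \eqref{lim} in $\R^3\times(-\infty,-1)$ with $|\Omega|\le M/|t|$. Then $V$ is independent of $y$.
\end{Theorem}

\begin{proof}
We use the commutator lemma of DiPerna and Lions \cite[Lemma~II.1]{DL}. It states that if $b\in H^1_{\rm loc}(\R^2)$, $g\in L^2_{\rm loc}(\R^2)$, and $\rho_\varepsilon$ is a standard mollifier, then
\[
b\cdot\nabla(\rho_\varepsilon*g)-\rho_\varepsilon*(b\cdot\nabla g)\to0\quad\text{in }L^1_{\rm loc}.
\]
Moreover, the $L^1$ norm of this expression on a disc is at most $C\|\nabla b\|_{L^2}\|g\|_{L^2}$, with the norms taken on a larger disc.

Since $V$, $\dv_yV$, and $\Omega$ are bounded, the $L^2$ norm of $\nabla_yV$ on unit discs is bounded uniformly in $(z,t)$. Let $\Omega_\varepsilon$ be the mollification of $\Omega$ in $y$. By the lemma and dominated convergence,
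\[
\partial_t\Omega_\varepsilon+V\cdot\nabla_y\Omega_\varepsilon-\nu\Delta_y\Omega_\varepsilon-\partial_z^2\Omega_\varepsilon\to0\quad\text{in }L^1_{\rm loc}.
\]
For fixed $\varepsilon$ the function $(\partial_t-\Delta)\Omega_\varepsilon$ is bounded. Hence $\partial_t\Omega_\varepsilon$ and $\nabla^2\Omega_\varepsilon$ are locally square integrable, and the chain rule applies. Letting $\varepsilon\to0$, we get
\[
\partial_t\beta(\Omega)+\dv_y\bigl(V\beta(\Omega)\bigr)\le(\nu\Delta_y+\partial_z^2)\beta(\Omega)
\]
for every smooth convex $\beta$. Choose $\beta\ge0$ which vanishes exactly on $[-\delta,\delta]$. The function $X(t)=\int\beta(\Omega)\exp(-\sqrt{1+|x|^2})\,dx$ satisfies $X'\le CX$ and vanishes for $t<-M/\delta$. Therefore $X=0$. As $\delta>0$ is arbitrary, $\Omega=0$. Thus $V$ is bounded and harmonic in $y$, and the claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2}, and~\ref{T3}}\label{S4}

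From now on, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $q$ and $M$. We start with two elementary facts, the first of which is Leray's.

\begin{Lemma}\label{L1}
Let $u$ be a strong solution. There are absolute constants $c_0,C>0$ for which the following hold.

{\rm(i)} If $u$ blows up at $T$, then $\liminf_{t\to T}(T-t)^{1/2}\|u(t)\|_\infty\ge c_0$.

{\rm(ii)} Let $K\ge U(t)$, $tK^2\ge1$, $0<\delta\le1$, and $h=\delta^2/K^2$. For every bounded $w$,
\[
\|u_3(t)\|_\infty\le C\Bigl(\delta K+F+\|w\|_{L^\infty}+\frac K\delta\,h^{1/s-1}\int_{t-h}^t\|u_3-w\|_q\,dt'\Bigr).
\]
In particular, $\|u_3(t)\|_\infty\le C(\epsilon^{1/2}K+F+\|w\|_{L^\infty})$ if $[u_3-w]_q\le\epsilon\le1$.
\end{Lemma}

\begin{proof}
The kernel of $e^{\sigma\Delta}\PP\dv$ has $L^1$ norm $C\sigma^{-1/2}$, so \eqref{Duh} gives
\[
\|u(t)-e^{\sigma\Delta}u(t-\sigma)\|_\infty\le C\sigma^{1/2}\sup_{[t-\sigma,t]}\|u\|_\infty^2+CF .
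\]
By continuity, $u$ stays bounded if $(T-t')^{1/2}(\|u(t')\|_\infty+CF)$ is small at some time $t'$. This proves (i). For (ii), take the third component, average over $\sigma\in(h/2,h)$, and use $\|e^{\sigma\Delta}g\|_\infty\le\sigma^{-3/(2q)}\|g\|_q$ together with $3/(2q)+1/s=1/2$. The last assertion is the case $\delta=\epsilon^{1/2}$.
\end{proof}

Let $\TT$ denote the two-dimensional Leray projector in the variable $y$, and put
\begin{equation}\label{Q}
\QQ u=u-(\TT u_h,0)=(-\nabla_h\Delta_h^{-1}\partial_3u_3,\,u_3).
\end{equation}
Although $u_3$ determines $\QQ u$, the symbol in \eqref{Q} is unbounded near the vertical axis. The next lemma shows that the equation compensates for this.

For $N,\mu\in2^{\mathbb Z}$, let $P_\mu$ and $P^h_N$ be the Littlewood--Paley projections to $\mu/2\le|\xi|\le2\mu$ and $N/2\le|\xi_h|\le2N$. The product $P_{N,\mu}=P^h_NP_\mu$ vanishes unless $N\le2\mu$. Suppose that $A$ is a product of some of the operators $\PP$, $\QQ$, $N^{-1}\nabla_h$, $N\nabla_h\Delta_h^{-1}$, and $\mu^{-1}\partial_3$. After the substitution $\xi=(N\xi_h',\mu\xi_3')$, the symbol of $AP_{N,\mu}$ is smooth and compactly supported, uniformly in $N$ and $\mu$. Hence
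\begin{equation}\label{Bern}
\|e^{\sigma\Delta}AP_{N,\mu}g\|_\infty\le Ce^{-c\sigma\mu^2}(N^2\mu)^{1/r}\|g\|_r,\qquad 1\le r\le\infty,\quad\sigma\ge0 .
\end{equation}
The contributions of the initial datum and the force to $P_{N,\mu}u$ are therefore bounded by a multiple of
\begin{equation}\label{g}
g_{N,\mu}=N\mu^{1/2}\bigl(\|P_\mu u(0)\|_2+\|P_\mu f\|_{L^1L^2}\bigr),\qquad\text{where}\quad\sum_{N\le2\mu}g_{N,\mu}\le CF .
\end{equation}

\begin{Lemma}\label{L2}
There is a function $\eta$, depending only on $q$ and $M$, with $\eta(\delta)\to0$ as $\delta\to0$ and the following property. If $u$ is a strong solution with $[u_3]_q\le M$, and if $U(t)\le K$ and $\|u_3(t)\|_\infty\le\delta K$, then
\[
\|\QQ u(t)\|_\infty\le\eta(\delta)K+CF .
\]
\end{Lemma}

\begin{proof}
Enlarging $K$ by a factor of at most $2$, we may assume that $K\in2^{\mathbb Z}$. Write the nonlinearity as $\partial_1(u_1u)+\partial_2(u_2u)+\partial_3(u_3u)$. By \eqref{Bern}, after $P_{N,\mu}$ or $\QQ P_{N,\mu}$ is applied, its contribution to the integrand in \eqref{Duh} is at most
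\begin{equation}\label{int}
Ce^{-c\sigma'\mu^2}\bigl(NK^2+K\mu^{1+1/q}N^{2/q}\|u_3(t-\sigma')\|_q\bigr).
\end{equation}
The bound $[u_3]_q\le M$ implies $\int_0^te^{-c\sigma'\mu^2}\|u_3(t-\sigma')\|_q\,d\sigma'\lesssim\mu^{-2+2/s}$. Taking $\sigma=t$ in \eqref{Duh}, we obtain
\begin{equation}\label{A}
\|P_{N,\mu}u(t)\|_\infty+\|P_{N,\mu}\QQ u(t)\|_\infty\lesssim\frac{NK^2}{\mu^2}+K\Bigl(\frac N\mu\Bigr)^{2/q}+g_{N,\mu}.
\end{equation}
Denote $a_{N,\mu}=\|P_{N,\mu}\QQ u(t)\|_\infty$. Using only $|u|\le K$, we also have
\begin{equation}\label{B}
a_{N,\mu}\lesssim\min\{K,K^2/\mu\}+g_{N,\mu}.
\end{equation}

For a third bound, average \eqref{Duh} over $\sigma\in(0,h)$, and estimate the linear term by means of \eqref{Q}. Together with \eqref{int}, this yields
\begin{equation}\label{C}
a_{N,\mu}\lesssim\mu^{1+1/q}N^{2/q}h^{-1/s}\Bigl(\frac1N+Kh\Bigr)+hNK^2+g_{N,\mu}.
\end{equation}
If $h>t$, the same inequality follows from \eqref{Duh} with $\sigma=t$. Introduce the dyadic parameters
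\[
m=\frac\mu K,\qquad \kappa=\frac{NK}{\mu^2},\qquad\text{so that}\quad\kappa m=\frac N\mu\le2,
\]
and let $\alpha=(1-1/q)/2$ and $d=m^{2/q}\kappa^{-\alpha}$. For $h=\theta/(NK)$ with $\theta\le1$, inequality \eqref{C} reads
\[
a_{N,\mu}\lesssim K(\theta^{-1/s}d+\theta)+g_{N,\mu}.
\]
We take $\theta=d^{1/2}$ if $d\le1$ and use \eqref{B} otherwise. In both cases $a_{N,\mu}\lesssim Kd^{1/2}+g_{N,\mu}$. Combining this with \eqref{A} and \eqref{B}, we get $a_{N,\mu}\lesssim Kb(m,\kappa)+g_{N,\mu}$, where
\[
b(m,\kappa)=
\begin{cases}
\min\{\kappa^{2/q},\,m^{1/q}\kappa^{-\alpha/2}\},&m\le1,\\
\min\{(\kappa m)^{2/q},\,m^{-1}\},&m>1.
\end{cases}
\]
The sum of $b$ over the dyadic $\kappa\le2/m$ is at most $C\min\{m,1/m\}^c$ for some $c>0$. Thus $b$ is summable in both variables.

Finally, \eqref{Q} gives $a_{N,\mu}\lesssim\delta K/(\kappa m)$. The lemma follows with
\[
\eta(\delta)=C\sum_{\kappa m\le2}\min\{b(m,\kappa),\,\delta/(\kappa m)\},
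\]
which tends to zero with $\delta$ by dominated convergence.
\end{proof}

We now come to the compactness argument.

\begin{Lemma}\label{L3}
Let $u^n$ be strong solutions on $[0,T_n)$ which satisfy \eqref{hyp}, and let $F_n$ be the corresponding values of $F$. Let $t_n=T_n-\tau_n\in(0,T_n)$, $K_n=\|u^n(t_n)\|_\infty>0$, and $\lambda_n=K_n\tau_n^{1/2}$. Then the following conditions cannot all hold:
\begin{enumerate}
\item[(a)] $\|u^n(t)\|_\infty\le2K_n(\tau_n/(T_n-t))^{1/2}$ for $0\le t\le t_n$;
\item[(b)] $\lambda_n\ge c_0/2$, $t_n/\tau_n\to\infty$, and $F_n/K_n\to0$;
\item[(c)] $K_n^{-1}\sup_{t_n/2\le t\le t_n}\|u^n_3(t)\|_\infty\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that they hold, and pass to a subsequence along which $\lambda_n^{-2}\to\nu\ge0$. After a translation, $|u^n(0,t_n)|=K_n$. We rescale horizontally by the distance traveled in time $\tau_n$, and vertically by the diffusion length:
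\[
(V^n,W^n)(y,z,t)=\bigl(K_n^{-1}u^n_h,\ \tau_n^{1/2}u^n_3\bigr)\bigl(K_n\tau_ny,\ \tau_n^{1/2}z,\ T_n+\tau_nt\bigr).
\]
Below, $t$ belongs to a fixed compact subinterval of $(-\infty,-1]$, and $o(1)$ refers to $n\to\infty$. With $L_n=\lambda_n^{-2}\Delta_y+\partial_z^2$ we have
\begin{equation}\label{res}
\partial_tV^n-L_nV^n+\dv_y(V^n\otimes V^n)+\partial_z(W^nV^n)+\nabla_y\Pi^n=G^n,
\end{equation}
where $\Pi^n$ and $G^n$ are the rescaled pressure and force. As in \eqref{g},
\[
\|G^n\|_{L^1L^\infty}+\sum_N\|P^h_N\TT G^n\|_{L^1L^\infty}\lesssim F_n/K_n=o(1).
\]
The assumptions (a) and \eqref{hyp} become
\begin{equation}\label{bds}
|V^n|\le\frac2{|t|^{1/2}},\qquad|\curl_yV^n|\le\frac M{|t|},\qquad\int_I\|W^n\|_q\,dt\le M\lambda_n^{-2/q}|I|^{1-1/s}.
\end{equation}
The projector $\TT$ commutes with the rescaling. By (c) and Lemma~\ref{L2} with $K=2K_n$,
\begin{equation}\label{tor}
\|V^n(t)-\TT V^n(t)\|_\infty=o(1),
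\end{equation}
uniformly in $t$. Also, $W^n\to0$ in $L^1_{\rm loc}$. This follows from \eqref{bds} if $\nu=0$, and from (c) if $\nu>0$.

We claim that a subsequence of $V^n$ converges locally uniformly. Set $V^n_N=P^h_N\TT V^n$. By \eqref{bds},
\begin{equation}\label{high}
\|V^n_N(t)\|_\infty\lesssim\min\{1,1/N\}.
\end{equation}
The operator $e^{\sigma L_n}\partial_zP^h_N\TT$ maps $L^q$ to $L^\infty$ with norm at most $CN^{2/q}\sigma^{-1/2-1/(2q)}$. We use this in Duhamel's formula for \eqref{res} and split the time integral dyadically. Since $(1-1/s)-(1/2+1/(2q))=1/q$, we get
\begin{equation}\label{near}
\|V^n_N(t)-e^{\sigma L_n}V^n_N(t-\sigma)\|_\infty\lesssim N\sigma+N^{2/q}\sigma^{1/q}+\|P^h_N\TT G^n\|_{L^1L^\infty}.
\end{equation}
Fix $N$ and $h\le1$. On the time interval $[t-h/2,t]$, the function $V^n_N$ is within $C_Nh^{1/q}+o(1)$ of the free evolution of $V^n_N(t-h)$, which has Lipschitz constant at most $C_N/h$ in space and time. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that $V^n_N\to V_N$ locally uniformly for every $N$.

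To control the low frequencies, apply \eqref{near} with a large $\sigma$ and sum over $N\le\delta$. By \eqref{bds} and \eqref{tor},
\[
\Bigl\|\sum_{N\le\delta}V^n_N(t)\Bigr\|_\infty\lesssim\sigma^{-1/2}+\delta\sigma+\delta^{2/q}\sigma^{1/q}+o(1).
\]
For $\sigma=\delta^{-1/2}$ the first three terms tend to zero with $\delta$. The high frequencies are controlled by \eqref{high}. In view of \eqref{tor}, we conclude that
\begin{equation}\label{sum}
V^n\to V=\sum_NV_N
\end{equation}
locally uniformly in $\R^3\times(-\infty,-1]$.

The limit is bounded and satisfies $\dv_yV=0$, $V_N=P^h_NV$, and $|\Omega|\le M/|t|$, where $\Omega=\curl_yV$. In particular $\nabla_yV\in L^2_{\rm loc}$, so that $\curl_y\dv_y(V\otimes V)=\dv_y(V\Omega)$. Taking the curl of \eqref{res} and passing to the limit, we see that $V$ solves \eqref{lim}. By Theorem~\ref{TL}, every $V_N$ vanishes, and then $V=0$ by \eqref{sum}. However, $|V(0,-1)|=1$ by the normalization and (c).
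\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If the statement fails, then for each $n$ there is a solution $u^n$ which blows up at $T_n$ and satisfies \eqref{hyp} and $[u_3^n-w_n]_q\le1/n$, with $w_n$ bounded. Let $\phi_n(t)=(T_n-t)^{1/2}\|u^n(t)\|_\infty$ and $\ell_n=\limsup_{t\to T_n}\phi_n(t)\in[c_0,\infty]$. If $\ell_n<\infty$, we move the initial time so that $\phi_n\le3\ell_n/2$ throughout. In either case there are times $t$, arbitrarily close to $T_n$, with
\[
\phi_n(t)\ge\tfrac12\max\Bigl\{c_0,\ \sup_{[0,t]}\phi_n\Bigr\}.
\]
Choose such a time $t_n$ so close to $T_n$ that $t_n\ge n\tau_n$, $t_nK_n^2\ge1$, and $K_n\ge n(F_n+\|w_n\|_{L^\infty})$. Then (a) and (b) hold, and (c) follows from Lemma~\ref{L1}(ii) with $K=2K_n$. This contradicts Lemma~\ref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $(x_0,t_0)=(0,0)$. By \cite{CKN}, the singular points in $\overline Q$ form a compact set of zero one-dimensional Hausdorff measure. Its images under $(x,t)\mapsto|x|$ and $(x,t)\mapsto t$ are compact null sets. Hence there are a shell $S=\{r_1<|x|<r_2\}$ with $0<r_1<r_2<r$ and a time $t_1\in(-r^2,0)$ such that $\overline S\times[-r^2,0]$ and $\overline{B_r}\times\{t_1\}$ consist of regular points. Assume that the origin is singular, and let $T\in(t_1,0]$ be the first singular time in $\overline{B_{r_2}}\times[t_1,0]$.

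On compact subsets of the regular set, all spatial derivatives of $u$ are bounded \cite{S}. By the equation $-\Delta p=\sum\partial_iu_j\partial_ju_i$, the spatial derivatives of $p$, and hence those of $\partial_tu$, belong to $L^{3/2}_tL^\infty_x$ there.

Let $\chi\in C_0^\infty(B_{r_2})$ be equal to $1$ near $\overline{B_{r_1}}$. Let $\mathcal B$ be the Bogovski\u\i\ operator on $S$ \cite[Theorem~III.3.3]{G}. It is a linear right inverse of the divergence on functions of mean zero, and it is bounded from $H_0^k(S)$ to $H_0^{k+1}(S)$ for every $k\ge0$. Set
\[
v=\chi u-\mathcal B(u\cdot\nabla\chi),\qquad f=\partial_tv-\Delta v+\dv(v\otimes v)+\nabla(\chi p).
\]
Then $f$ is supported in $\overline S$ and belongs to $L^{3/2}(t_1,T;H^k)$ for all $k$. Thus $v$ is a strong solution on $[t_1,T)$. It equals $u$ in $B_{r_1}$, so it blows up at $T$. Since $v$ and $\nabla v$ are bounded on $S\times(t_1,T)$ and $T\le0$, the field $v$ satisfies \eqref{hyp} with a larger $M$. In the second case of the theorem we take $q=3$ here.

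Let $w_k=v_3\,1_{\{|v_3|\le k\}}$. Then $\|v_3-w_k\|_{L^sL^q}\to0$ as $k\to\infty$. For $q>3$ this follows by dominated convergence. For $q=3$ it holds since the functions $\chi u_3(t)$ lie in a compact subset of $L^3$, while $v_3-\chi u_3$ is bounded and supported in $\overline S$. By \eqref{emb} and Theorem~\ref{T3}, $v$ is bounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $(x_0,t_0)=(0,0)$ is singular. Define $T$ and $v$ as in the previous proof. If $T<0$, then $v_3\in L^\infty L^q\subset L^sL^q$, and that proof gives a contradiction. Thus $T=0$. After enlarging $M$ and shifting the time interval to $[0,T)$, the field $v$ satisfies \eqref{hyp} and $\|v_3(t)\|_q\le M(T-t)^{-1/s}$.

Suppose that $\phi(t)=(T-t)^{1/2}\|v(t)\|_\infty$ is unbounded. Choose $t_n\to T$ with $\lambda_n=\phi(t_n)=\max_{[0,t_n]}\phi\to\infty$. Then (a) and (b) of Lemma~\ref{L3} hold for $u^n=v$. For $t_n/2\le t\le t_n$ and $h\le K_n^{-2}$,
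\[
h^{1/s-1}\int_{t-h}^t\|v_3\|_q\,dt'\le M(h/\tau_n)^{1/s}\le M\lambda_n^{-2/s}\to0,
\]
because $s<\infty$. Lemma~\ref{L1}(ii), with $K=2K_n$, $w=0$, and arbitrary $\delta$, now gives (c). This contradicts Lemma~\ref{L3}.
\end{proof}

\section{Proofs of Theorems~\ref{T4} and~\ref{T5}}\label{S5}

The idea is as follows. By the third momentum equation, the pressure varies slowly in $z$. A large pressure at one point therefore persists along a tall column, which makes
\[
J(t)=\|\nabla\nabla_hu(t)\|_2
\]
large. On the other hand, $J^2$ is on average bounded by $U^3$, whatever the Reynolds number.

In the next two lemmas, $u$ is a strong solution of \eqref{NSE} which blows up at $T$ and satisfies \eqref{hyp2} with $\epsilon\le1$. Fix $t_1<T$ such that for $t\ge t_1$ we have
\[
tU(t)^2\ge1,\qquad U(t)\ge1+\|u(0)\|_{H^3}^2,\qquad\|u_3(t)\|_\infty\le\epsilon U(t).
\]
The smoothing estimates for bounded mild solutions \cite[Section~4]{KNSS} give
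\begin{equation}\label{sm}
\|\nabla^ku(t)\|_\infty\le C_kU(t)^{k+1},\qquad t\ge t_1 .
\end{equation}

\begin{Lemma}\label{L4}
For $t_1\le t<T$,
\begin{equation}\label{six}
\|\nabla u(t)\|_6\lesssim U(t)J(t)^{1/3}
\end{equation}
and
\begin{equation}\label{J}
\int_{t_1}^tJ^2\,dt'\lesssim\|\nabla_hu(t_1)\|_2^2+\int_{t_1}^tU^3\,dt' .
\end{equation}
\end{Lemma}

\begin{proof}
We combine \eqref{A}, for $q=3$ and $K=U=U(t)$, with the bound $\|P_{N,\mu}u\|_\infty\lesssim\min\{U,U^5\mu^{-4}\}$, which follows from \eqref{sm}. This gives
\[
\|P_{N,\mu}\nabla u\|_\infty\lesssim\min\Bigl\{\mu U,\frac{NU^2}\mu\Bigr\}+\min\Bigl\{UN^{2/3}\mu^{1/3},\frac{U^5}{\mu^3}\Bigr\}+\mu g_{N,\mu}.
\]
Fix $N$ and sum over $\mu\ge N/2$. The first term contributes $CN^{1/2}U^{3/2}$. The second is at most
\[
CN^{1/2}U^{3/2}\min\{\mu/U,\,U/\mu\}^{1/2}.
\]
Here we used $N\le2\mu$ for $\mu\le U$, and the geometric mean with weights $3/4$ and $1/4$ for $\mu\ge U$. The third term contributes at most $CN^{1/2}\|u(0)\|_{H^3}$. Hence
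\[
\|P^h_N\nabla u\|_\infty\lesssim N^{1/2}U^{3/2}.
\]
We now argue as Hedberg does in \cite{H}. If $\Gamma$ is the Hardy--Littlewood maximal function of $|\nabla\nabla_hu|$ in the variable $y$, then $|P^h_N\nabla u|\lesssim\Gamma/N$. Therefore
\[
|\nabla u|\lesssim\sum_N\min\{N^{1/2}U^{3/2},\,\Gamma/N\}\lesssim U\Gamma^{1/3},
\]
and \eqref{six} follows from $\|\Gamma\|_2\lesssim J$.

Next, we have
\[
\frac12\frac d{dt}\|\nabla_hu\|_2^2+J^2=-\sum_{k=1}^2\sum_{i,j=1}^3\int\partial_ku_j\,\partial_ju_i\,\partial_ku_i\,dx .
\]
Every term with $i=3$ or $j=3$ contains the factor $\partial_ku_3$. By the Cayley--Hamilton theorem for the matrix $A=\nabla_hu_h$, the terms with $i,j\le2$ add up to
\[
A^2:A=-\partial_3u_3\,(|A|^2-\det A).
\]
In each term we integrate by parts to remove the derivative from this factor of $u_3$. The right side is then at most
\[
C\int|u_3||\nabla u||\nabla\nabla_hu|\,dx\le CM\|\nabla u\|_6\,J\lesssim UJ^{4/3}.
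\]
Young's inequality and integration in time give \eqref{J}.
\end{proof}

Let $J^*(t)=\sup_{0<h\le t-t_1}h^{-1}\int_{t-h}^tJ\,dt'$.

\begin{Lemma}\label{L5}
There is a function $\eta_1$, depending only on $M$, with $\eta_1(\epsilon)\to0$ as $\epsilon\to0$, such that for all $t$ close to $T$
\[
\|p(t)\|_\infty\le\eta_1(\epsilon)\bigl(U(t)^2+U(t)^{1/2}J^*(t)\bigr).
\]
\end{Lemma}

\begin{proof}
Let $t$ be so close to $T$ that $K=U(t)$ satisfies $K(t-t_1)\ge1$. The assertion is scale invariant, so we rescale to $U(t)=1$. On the interval $[t-K,t]$ we then have \eqref{six} and
\[
|u|\le1,\qquad|\nabla u|\le C,\qquad|u_3|\le\epsilon,\qquad\|u_3\|_3\le M,\qquad\|u\|_2^2\le K^2 .
\]
By Bernstein's inequality,
\begin{equation}\label{ends}
\|P_\mu p(t)\|_\infty\lesssim\mu^{-1}\quad\text{for }\mu\ge1,\qquad
\|P_\mu p(t)\|_\infty\lesssim\mu^3K^2\le\mu\quad\text{for }\mu\le1/K .
\end{equation}

Now let $1/K\le\mu\le1$. Split $p=p'+p''$, where $p'=\sum_{i,j\le2}R_iR_j(u_iu_j)$. Every term of $p''$ contains $u_3$, so
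\begin{equation}\label{p1}
\|P_\mu p''\|_\infty\lesssim\min\{\mu,\epsilon\}.
\end{equation}
Integration by parts gives $\|\nabla_hu\|_4^2\lesssim\|u\|_\infty J\le J$. Consequently $\|\Delta p'\|_2\lesssim J$ and $\|\nabla_hp\|_4\lesssim J^{1/2}$. The first of these bounds and Bernstein's inequality in $y$ yield
\begin{equation}\label{p2}
\|P_\mu p'\|_{L^2_zL^\infty_y}\lesssim J/\mu .
\end{equation}
For $i,j\le2$, the identity
\[
\partial_t(u_iu_j)=\Delta(u_iu_j)-\dv(u\,u_iu_j)-2\nabla u_i\cdot\nabla u_j-u_i\partial_jp-u_j\partial_ip
\]
involves only horizontal derivatives of $p$. Estimating the third term in $L^3$ by \eqref{six}, and the last two in $L^4$, we get
\begin{equation}\label{p3}
\|\partial_tP_\mu p'\|_\infty\lesssim\mu+\mu J^{2/3}+\mu^{3/4}J^{1/2}\lesssim\mu^{3/4}(1+J).
\end{equation}

Let $\bar p$ be the average of $P_\mu p$ over $[t-h,t]$, where $h\le1/\mu$. Averaging the equation
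\[
\partial_3p=-\partial_tu_3+\Delta u_3-\dv(u\,u_3),
\]
we obtain $\|\partial_3\bar p\|_3\lesssim h^{-1}+\mu^2+\mu\lesssim h^{-1}$. Hence
\begin{equation}\label{p4}
\|\partial_3\bar p\|_{L^3_zL^\infty_y}\lesssim\mu^{2/3}/h .
\end{equation}
For every $H>0$,
\[
|\bar p(x)|\le\frac1H\int_0^H|\bar p(x+\zeta e_3)|\,d\zeta+\int_0^H|\partial_3\bar p(x+\zeta e_3)|\,d\zeta .
\]
We bound the first term by \eqref{p1} and \eqref{p2}, the second by \eqref{p4}, and the difference $P_\mu p(t)-\bar p$ by \eqref{p1} and \eqref{p3}. The result is
\[
\|P_\mu p(t)\|_\infty\lesssim(1+J^*(t))\Bigl(\mu+\frac1{\mu H^{1/2}}+\frac{(\mu H)^{2/3}}h+h\mu^{3/4}\Bigr).
\]
For $h=\mu^{-29/40}$ and $H=\mu^{-41/20}$, each of the last three terms equals $\mu^{1/40}$. Together with \eqref{ends}, this shows that for all $\mu$
\begin{equation}\label{dec}
\|P_\mu p(t)\|_\infty\lesssim(1+J^*(t))\min\{\mu^{1/40},\mu^{-1}\}.
\end{equation}

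It remains to use the smallness of $\epsilon$. Fix any $\mu\in2^{\mathbb Z}$, let $h\le1\le H$, and allow the constants to depend on $\mu$. The estimates \eqref{p1}--\eqref{p3} remain valid, and \eqref{p4} may be replaced by $\|\partial_3\bar p\|_\infty\le C_\mu\epsilon/h$. The same argument gives
\[
\|P_\mu p(t)\|_\infty\le C_\mu(1+J^*(t))\bigl(H^{-1/2}+\epsilon H/h+h\bigr)=3C_\mu(1+J^*(t))\,\epsilon^{1/4}
\]
for $h=\epsilon^{1/4}$ and $H=\epsilon^{-1/2}$. In view of \eqref{dec}, the lemma holds with
\[
\eta_1(\epsilon)=\sum_\mu\min\{C\mu^{1/40},\,C\mu^{-1},\,3C_\mu\epsilon^{1/4}\},
\]
which tends to zero with $\epsilon$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
By Lemma~\ref{L5} and Young's inequality,
\[
\|p\|_\infty^{3/2}\lesssim\eta_1(\epsilon)^{3/2}\bigl(U^3+(J^*)^2\bigr)
\]
on some interval $[t_2,T)$. The maximal inequality in time and \eqref{J} then give
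\[
\int_0^t\|p\|_\infty^{3/2}\,dt'\le C(u)+C(M)\,\eta_1(\epsilon)^{3/2}\int_0^tU^3\,dt',
\]
where $C(u)$ does not depend on $t$. By Lemma~\ref{L1}(i), the last integral tends to infinity as $t\to T$. It thus suffices to choose $\epsilon$ with $C(M)\eta_1(\epsilon)^{3/2}\le\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $q=3$ in the first case. As in the proof of Theorem~\ref{T1}, truncation gives bounded functions $w_k$ with $[u_3-w_k]_q\to0$. If $u$ blows up, then $U(t)\to\infty$, and Lemma~\ref{L1}(ii) with $K=U(t)$ shows that $\|u_3(t)\|_\infty/U(t)\to0$. Hence Theorem~\ref{T5} applies for every $\theta>0$, which proves the first assertion. The second follows from the first, since $\int_0^TU^3\,dt=\infty$ for a solution which blows up.
\end{proof}

\end{document}
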